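# Eyring–Kramers exit rates hold at every saddle of a basin of attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lelièvre, Le Peutrec and Nectoux proved the Eyring–Kramers law for the rates at which the overdamped Langevin dynamics leaves a smoothed basin of attraction through its boundary saddles. For saddles above the lowest level they need a condition on Agmon distances and a condition on barrier heights. We remove both conditions and the smoothing. We also obtain an expansion to all orders and the pointwise exit density. For deterministic starting points we find the sharp threshold at which the law fails. Finally, we extend the rate formula to non-reversible dynamics, where a real obstruction appears.

## 1. Introduction

### 1.1 Setting

Let $f:\mathbb R^d\to\mathbb R$ and $v:\mathbb R^d\to\mathbb R^d$ be smooth, with $v\cdot\nabla f=0$ and $\operatorname{div}v=0$. Consider
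$$dX_t=b(X_t)\,dt+\sqrt h\,d\mathsf B_t,\qquad b=-\nabla f+v .$$
The main case is $v=0$, the overdamped Langevin dynamics. Let $\varphi_t$ be the flow of $b$. Our only standing assumption is the following.

**(H)** The set $\Omega$ is bounded and open, and the critical points of $f$ in $\overline\Omega$ are non-degenerate. There is a local minimum $x_0\in\Omega$ such that every forward orbit of $b$ starting in $\Omega$ stays in $\Omega$ and converges to $x_0$.

No regularity of $\partial\Omega$ is assumed. We normalize $f(x_0)=0$.

Let $\tau$ be the exit time from $\Omega$ and $\nu$ the quasi-stationary distribution. Under $\mathbb P_\nu$, the time $\tau$ is exponential with some parameter $\lambda$ and is independent of $X_\tau$. The *exit rate* through $\Sigma\subset\partial\Omega$ is
$$k(\Sigma)=\lambda\,\mathbb P_\nu(X_\tau\in\Sigma).$$

A *saddle* is a critical point $z$ of index one. Write $W(z)$ for its stable manifold, $H_x$ for the Hessian of $f$ at $x$, and $\omega$ for the positive eigenvalue of $Db(z)$. When $v=0$, $-\omega$ is the negative eigenvalue of $H_z$. The Eyring–Kramers rate is
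$$K_z(h)=\frac{\omega}{\pi}\sqrt{\frac{\det H_{x_0}}{|\det H_z|}}\;e^{-2f(z)/h}.$$
The Agmon distance $d_a(x,y)$ is the infimum of $\int|\nabla f|\,|d\gamma|$ over paths in $\overline\Omega$ from $x$ to $y$.

### 1.2 Previous results

The best result I know on individual exit rates is that of Lelièvre, Le Peutrec and Nectoux [1], quoted here from the arXiv version. They take $v=0$ and a smooth $\Omega$ satisfying (H). They assume that $\partial\Omega$ contains a forward invariant open piece $\Gamma_i\ni z_i$ of $W(z_i)$ for each boundary saddle $z_1,\dots,z_J$, and they impose further conditions on $f$ at $\partial\Omega$. Order the saddles by increasing energy. For neighbourhoods $\Sigma_i\Subset\Gamma_i$ of $z_i$, their main theorem, written in terms of rates, is
$$k(\Sigma_i)=K_{z_i}(h)\,(1+O(\sqrt h)).$$
This is proved for the saddles with $f(z_i)=f(z_1)$. For the others it is proved under two more hypotheses:
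$$\inf_{\partial\Omega\setminus\Gamma_j}d_a(\cdot,z_j)>\max\{f(z_J)-f(z_j),\,f(z_j)-f(z_1)\}\quad\text{for all }j,\tag{A}$$
$$f(z_J)<2f(z_1).\tag{B}$$
To get the law of exit through a higher saddle $z_i$ from a deterministic point $x$, they also require
$$f(z_i)<\tfrac32f(z_1),\qquad f(x)<2f(z_1)-f(z_i).\tag{C}$$

Conditions of this type go back to [2], which treats boundaries without critical points. The total rate $\lambda$, whose leading term sees only the lowest boundary points, is known in other settings: reversible [3], non-reversible [4], and temperature-dependent domains [5].

### 1.3 New results

The local stable manifold of a saddle $z\in\partial\Omega$ cuts a small neighbourhood of $z$ into two open halves. We call $z$ a **gate** of multiplicity $m=1$ if $\Omega$ coincides near $z$ with one half, and of multiplicity $m=2$ if it coincides with their union.

A **window** at a gate $z$ is a Borel neighbourhood $\Sigma$ of $z$ in $\partial\Omega$ such that $\inf_{\Sigma\setminus O}f>f(z)$ for every neighbourhood $O$ of $z$. Every Borel neighbourhood of $z$ in $W(z)\cap\partial\Omega$ is a window. In the setting of [1], each $z_i$ is a gate with $m=1$ and each $\Sigma_i$ is a window.

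The symbol $\sim$ denotes a complete asymptotic expansion as $h\to0$.

**Theorem 1 (rates).** *Assume (H) and $v=0$. For every gate $z$ and every window $\Sigma$ at $z$,*
$$k(\Sigma)\sim m\,K_z(h)\Big(1+\sum_{j\ge1}c_jh^{j/2}\Big).$$
*Suppose $m=1$. Let $e_1,\dots,e_d$ be an orthonormal eigenbasis of $H_z$ with eigenvalues $\kappa_i$, where $e_d=n$ is the inward normal. Then*
$$c_1=-\frac1{\sqrt{\pi\omega}}\sum_{i=1}^d\frac{D^3f(z)[n,e_i,e_i]}{2|\kappa_i|+\omega}.$$
*If $m=2$, then $c_1=0$.*

Thus (A) and (B) are both unnecessary. The theorem also covers the true basin and the whole stable manifolds, which is the problem posed in the introduction of [1].

**Corollary 2 (the true basin).** *Assume (H) and $v=0$, and let $\Omega$ be the whole basin of attraction of $x_0$. Suppose that no unstable branch of a saddle is contained in $\partial\Omega$, as is the case for Morse–Smale flows. Then every saddle $z_i\in\partial\Omega$ is a gate, and its multiplicity is the number of its unstable branches that converge to $x_0$. Almost surely $X_\tau\in\bigcup_iW(z_i)$, and Theorem 1 applies to each $k(W(z_i))$.*

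A **face** of a gate $z$ is a relatively open, forward invariant set $\Gamma\subset W(z)$ containing $z$, with a continuous unit normal $n$, such that near each point of $\Gamma$ the set $\Omega$ is the side into which $n$ points (if $m=1$) or both sides (if $m=2$). Small faces always exist. The sets $\Gamma_i$ of [1] are faces.

**Theorem 3 (density).** *Assume (H) and $v=0$. On any face, $k$ has a density with respect to surface measure $dS$. Locally uniformly,*
$$\frac{dk}{dS}(y)\sim m\,\frac{\beta(y)\sqrt{\det H_{x_0}}}{\pi(\pi h)^{(d-1)/2}}\,e^{-2f(y)/h}\Big(1+\sum_{j\ge1}a_j(y)h^{j/2}\Big),$$
*where the $a_j$ are smooth and $\beta>0$ is given by*
$$\beta(y)^{-2}=2\int_0^\infty\exp\Big(-2\int_0^t(n\cdot Db\,n)(\varphi_ry)\,dr\Big)dt.\tag{1}$$

For the next theorem, suppose that $-\frac h2\log\lambda$ has a limit $f_*$. This holds, with $f_*$ the energy of the lowest gate, in Corollary 2. By Theorem 1 and Lemma 9 below, it also holds whenever $\min_{\partial\Omega}f$ is attained at a gate, as in [1].

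**Theorem 4 (starting points).** *Assume (H) and $v=0$, and let $\Sigma$ be a window at a gate $z$.*

*(a) Uniformly on compact subsets of $\Omega\cap\{f<f_*\}$, and on compact subsets of $\Omega$ if $f(z)=f_*$,*
$$\mathbb P_x(X_\tau\in\Sigma)=\frac{k(\Sigma)}{\lambda}\,\big(1+O(e^{-c/h})\big).\tag{2}$$

*(b) Suppose also that $\Omega$ is Lipschitz and $\Sigma\subset W(z)$. Put $V(x)=d_a(x,z)+f(z)-f(x)$. Then (2) holds uniformly on compact subsets of $\Omega\cap\{V>2(f(z)-f_*)\}$. Moreover, for every $x\in\Omega$,*
$$-h\log\mathbb P_x(X_\tau\in\Sigma)\longrightarrow\min\{V(x),\,2(f(z)-f_*)\}.$$
*In particular, (2) fails by an exponential factor wherever $V<2(f(z)-f_*)$.*

Part (a) removes (A), (B) and (C). Part (b) leaves open only the level set $V=2(f(z)-f_*)$.

For general $v$, let $b^*=-\nabla f-v$ be the time-reversed drift. The unstable curve of $b^*$ at a gate is transverse to $W(z)$ (see §2), so $m$ of its two branches start into $\Omega$.

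**Theorem 5 (non-reversible dynamics).** *Assume (H), and let $\Sigma$ be a window at a gate $z$. Suppose that $m'$ of these $m$ branches stay in $\Omega$ and converge to $x_0$, and that the others leave $\overline\Omega$. Then*
$$k(\Sigma)\sim K_z(h)\Big(m'+\sum_{j\ge1}c'_jh^{j/2}\Big).$$
*If $m'=0$, then $k(\Sigma)=O(h^\infty)K_z(h)$.*

### 1.4 Method

The proof in [1] works in $L^2(e^{-2f/h}dx)$. In that space a high saddle competes with errors made near the low ones, which leads to (A) and (B). We estimate the principal eigenfunction in the supremum norm, in which all saddles have the same weight. The exponential factor then enters through an exact identity.

Several ingredients are classical. The boundary layer along a characteristic boundary was derived formally, in the plane, by Matkowsky, Schuss and Tier [6]. Rigorous layer expansions for boundaries without critical points are in [7]. The link between exit law and equilibrium density, and exponential leveling, go back to Day [8, 9]. Error-function test functions appear in [10, 3, 4], and §5 uses Agmon estimates as in [11].

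## 2. The principal eigenfunction

Sections 2 and 3 allow general $v$. Constants $c,C>0$ do not depend on $h$, and estimates hold for small $h$. Put
$$L=\tfrac h2\Delta+b\cdot\nabla,\qquad L^*=\tfrac h2\Delta+b^*\cdot\nabla,\qquad d\mu=e^{-2f/h}dx .$$
We write $\mathbb P^*,\mathbb E^*$ for the process with drift $b^*$.

### Standard facts

The two semigroups killed outside $\Omega$ are adjoint in $L^2(\mu)$. Since $\Omega$ is bounded and connected, they have bounded positive kernels. By the Krein–Rutman theorem there is a bounded smooth $u>0$ on $\Omega$ with
$$\mathbb E^*_x[u(X_t);t<\tau]=e^{-\lambda t}u(x).$$
Thus $L^*u=-\lambda u$ and $\nu=u\mu/Z$, where $Z=\int_\Omega u\,d\mu$. On each side of a face, $u$ is smooth up to the face and vanishes on it.

**(FW)** We use the Freidlin–Wentzell estimates [12] on a fixed time interval. The process leaves a fixed tube around the orbit of its starting point with probability at most $e^{-c/h}$. It stays in a fixed tube around a path $\gamma$ with the same starting point with probability at least $e^{-(I(\gamma)+\varepsilon)/h}$, where $I(\gamma)=\frac12\int|\dot\gamma-b(\gamma)|^2dt$. Both bounds are uniform for bounded paths of bounded action.

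**(E)** On balls of radius $h$, the operator $hL$ rescales to a uniformly elliptic operator with bounded coefficients. Local elliptic estimates [13] therefore give
$$|\nabla w(x)|\le C\sup_{B(x,h)}\big(h^{-1}|w|+|Lw|\big).$$
The same bound holds in a half ball at a smooth boundary on which $w=0$. For non-negative weak subsolutions and $p=1,2$, one also has $w(x)^p\le Ch^{-d}\int_{B(x,h)}w^p\,dx$.

### Linear algebra

Consider a critical point with Hessian $H$. Expanding $v\cdot\nabla f=0$ shows that $v$ vanishes there and that $H\,Dv$ is antisymmetric. Hence $A=Db$ and $A_*=Db^*$ satisfy
$$AH^{-1}+H^{-1}A^T=-2I=A_*H^{-1}+H^{-1}A_*^T,\qquad A_*H^{-1}=H^{-1}A^T.\tag{3}$$
By the inertia theorem, $A$ and $A_*$ are hyperbolic, with unstable dimension equal to the index (see also [4]).

At a gate, the unit normal $n$ to $W(z)$ satisfies $A^Tn=\omega n$. So (3) gives $n\cdot H^{-1}n=-1/\omega$. The vector $e=-\omega H^{-1}n$ then satisfies
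$$e\cdot n=1,\qquad A_*e=\omega e,\qquad He=-\omega n.\tag{4}$$
This proves the transversality stated before Theorem 5. It also shows that $e\cdot He=-\omega$ and that $n^\perp$ is $H$-orthogonal to $e$. Hence $f|_{W(z)}$ has a non-degenerate minimum at $z$, with
$$\det\operatorname{Hess}(f|_{W(z)})(z)=|\det H_z|/\omega.\tag{5}$$

### Four lemmas

**Lemma 6.** *There are arbitrarily small closed balls $B\subset B'\subset\Omega$ centred at $x_0$ with the following property. If $0\le\theta\le h$ and $Lw=-\theta w$ or $L^*w=-\theta w$ in $\Omega$, then*
$$\operatorname{osc}_Bw\le e^{-c/h}\sup_{B'}|w|.$$

*Proof.* The two cases are identical, so consider $L$. Put $G=\nabla w\cdot H_{x_0}^{-1}\nabla w$. Differentiating the equation gives $L\nabla w=-(Db^T+\theta)\nabla w$. By (3), $LG\ge c_0G$ on a small ball $B_R$ about $x_0$, for some $c_0>0$.

For small fixed $\alpha>0$,
$$Le^{\alpha f/h}=\Big(\frac\alpha2\Delta f-\frac{\alpha-\alpha^2/2}{h}|\nabla f|^2\Big)e^{\alpha f/h}\le c_0e^{\alpha f/h}.$$
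Take $B'=\overline{B_{2R}}$. The maximum principle and (E) give, on $B_R$,
$$G\le Ch^{-2}\sup_{B'}|w|^2\,\exp\big(\alpha(f-\min_{\partial B_R}f)/h\big).$$
Now choose $B\subset B_R$ with $\max_Bf<\min_{\partial B_R}f$. ∎

Since $f$ decreases along orbits, (H) implies that $f$ is bounded below by a positive constant on $\overline\Omega$ minus any neighbourhood of $x_0$. Fix balls as in Lemma 6, with $\max_{B'}f<\min_{\partial\Omega}f$. Let $D=\Omega\setminus B$, and let $\sigma\le\tau$ be the exit time from $D$. By (H) and (FW),
$$\mathbb P_x(\sigma=\tau)\le e^{-c/h}\quad\text{uniformly on compact subsets of }\Omega.\tag{6}$$

**Lemma 7.** *We have $\lambda\le e^{-c/h}$. For every $\varepsilon>0$, both $\sup_x\mathbb E_x\sigma$ and $\sup_x\mathbb E^*_x\sigma$ are at most $e^{\varepsilon/h}$.*

*Proof.* Let $K=\Omega\cap\{f\le r\}$ with $r>0$ small. The map $\varphi_1$ sends $K$ into its interior. So (FW) and the Markov property give
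$$e^{-\lambda j}=\mathbb P_\nu(\tau>j)\ge\nu(K)(1-e^{-c/h})^j.$$
Letting $j\to\infty$ proves the first claim.

For either drift, an orbit that stays in $\overline\Omega$ converges to a critical point. By (H), $x_0$ is the only local minimum in $\overline\Omega$, so the other stable manifolds have measure zero. Hence a dense set of points have orbits that reach the open set $\operatorname{int}B\cup(\mathbb R^d\setminus\overline\Omega)$.

Choose a finite $\varepsilon$-net of $\overline\Omega$ made of such points. From any $x\in D$, move at unit speed to a nearest net point and then follow its orbit. This path has action $O(\varepsilon)$. By (FW) there is $T=T(\varepsilon)$ such that $\sigma\le T$ with probability at least $e^{-C\varepsilon/h}$, uniformly in $x$. The Markov property bounds the mean of $\sigma$ by $Te^{C\varepsilon/h}$. ∎

From now on we normalize $\max_Bu=1$.

**Lemma 8.** *Uniformly on all of $\Omega$,*
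$$u(x)=\mathbb P^*_x(\sigma<\tau)+O(e^{-c/h}).$$
*Consequently, $Z$ is $(\pi h)^{d/2}(\det H_{x_0})^{-1/2}$ times an asymptotic series in integer powers of $h$ with leading term $1$.*

*Proof.* The Markov property gives $\mathbb E^*_x\sigma^j\le j!\,(\sup_y\mathbb E^*_y\sigma)^j$. By Lemma 7, $\mathbb E_x^*e^{\lambda\sigma}\le1+e^{-c/h}$. We may therefore stop the martingale $e^{\lambda t}u(X_t)1_{t<\tau}$ at $\sigma$:
$$u(x)=\mathbb E^*_x[e^{\lambda\sigma}u(X_\sigma);\ \sigma<\tau].$$
This shows $u\le2$. Lemma 6 then gives $u=1+O(e^{-c/h})$ on $B$. Substituting this in the display proves the first claim. The second is Laplace's method. ∎

**Lemma 9.** *If $\zeta\in C(\overline\Omega)\cap C^2(\Omega)$ and $L\zeta$ is bounded, then*
$$\int_{\partial\Omega}\zeta\,dk=\frac1Z\int_\Omega u\,(L+\lambda)\zeta\,d\mu.\tag{7}$$
*Moreover, uniformly in $a\in\mathbb R$,*
$$k(\partial\Omega\cap\{f\ge a\})\le Ch^{-1-d/2}e^{-2a/h}.\tag{8}$$

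*Proof.* Dynkin's formula and quasi-stationarity give
$$\mathbb E_\nu\zeta(X_\tau)=\nu(\zeta)+\int_0^\infty e^{-\lambda t}\nu(L\zeta)\,dt,$$
which is (7). For (8), take $\zeta=\vartheta((f-a)/h)$, where $\vartheta\ge0$ is smooth, vanishes on $(-\infty,-1]$ and equals $1$ on $[0,\infty)$. Then $(L+\lambda)\zeta$ is $O(h^{-1})$ and is supported in $\{f\ge a-h\}$. Apply Lemma 8. ∎

## 3. The boundary layer

Fix a face $\Gamma$ and a side of it that lies in $\Omega$, with inward normal $n$. Use tubular coordinates $x=y+s\,n(y)$. Since $b$ is tangent to $\Gamma$,
$$b\cdot\nabla s=a(y)s+O(s^2),\qquad a=n\cdot Db\,n,\qquad a(z)=\omega.$$

The point $z$ is a hyperbolic sink attracting all of $\Gamma$. By the variational equations, $\varphi_t(y)-z$ and all its $y$-derivatives decay exponentially, locally uniformly on $\Gamma$. Hence (1) defines a smooth positive function, with $\beta(z)=\sqrt\omega$. Differentiating (1) along the flow gives $b\cdot\nabla\beta+a\beta=\beta^3$. So $\ell=\beta(y)s$ satisfies
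$$b\cdot\nabla\ell=\beta^2\ell+O(\ell^2),\qquad|\nabla\ell|^2=\beta^2+O(\ell^2).\tag{9}$$

Write $L$ in the variables $y$ and $\xi=\ell/\sqrt h$, and Taylor expand its coefficients in $\ell$. By (9),
$$L=\sum_{j=0}^Nh^{j/2}L_j+h^{(N+1)/2}R_N,\qquad L_0=\beta^2\mathcal A+b\cdot\nabla_y,\qquad\mathcal A=\tfrac12\partial_\xi^2+\xi\partial_\xi.$$
All these operators have order at most two. The coefficients of $L_j$ are smooth in $y$ and polynomial in $\xi$. Those of $R_N$ are $O((1+\xi)^{N+2})$, uniformly for $y$ in a compact set and $\ell$ small.

Let $\mathcal G$ be the space of smooth functions on $\Gamma\times[0,\infty)$ such that, for $y$ in any compact set, each derivative is bounded by some $C(1+\xi)^Me^{-\xi^2}$. Each $L_j$ preserves $\mathcal G$.

**Lemma 10.** *For every $G\in\mathcal G$ there is $F\in\mathcal G$ with $L_0F=G$ and $F(y,0)=0$.*

*Proof.* After dividing by $\beta^2$ and renaming $G$, the equation is $(\mathcal A+Y)F=G$, where $Y=\beta^{-2}b\cdot\nabla_y$. The flow $\psi_t$ of $Y$ has the same orbits as $\varphi_t$. As above, its derivatives are bounded on compact sets, uniformly in $t\ge0$.

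Let $T_t$ be the positive semigroup generated by $\mathcal A$ on $(0,\infty)$ with killing at $0$. Its Green operator is
$$\int_0^\infty T_tg(\xi)\,dt=\sqrt\pi\int_0^\infty\operatorname{erf}(\xi\wedge\eta)\operatorname{erfc}(\xi\vee\eta)\,e^{\eta^2}g(\eta)\,d\eta.$$
It maps $(1+\xi)^Me^{-\xi^2}$ to a function that is $O((1+\xi)^{M+1}e^{-\xi^2})$ and tends to $0$ as $\xi\to0$. Define
$$F(y,\cdot)=-\int_0^\infty T_t\big[G(\psi_ty,\cdot)\big]\,dt.$$
By positivity of $T_t$, the function $F$ and all its $y$-derivatives satisfy the required bounds and vanish at $\xi=0$.

The $t$-derivative of the integrand equals $\mathcal A+Y$ applied to the integrand. So $(\mathcal A+Y)F=G$ in the sense of distributions, that is,
$$\partial_\xi\big(e^{\xi^2}\partial_\xi F\big)=2e^{\xi^2}(G-YF).$$
The right side has polynomial growth. By the mean value theorem, $\partial_\xi F$ is bounded at some point of $[0,1]$. Integrating from that point gives the required bound on $\partial_\xi F$. The same argument applies to its $y$-derivatives. Differentiating the equation gives the higher $\xi$-derivatives. ∎

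Set $Q_0=\operatorname{erfc}\xi$, so that $L_0Q_0=0$. For $j\ge1$, use Lemma 10 to solve
$$L_0Q_j=-\sum_{i<j}L_{j-i}Q_i,\qquad Q_j(y,0)=0.$$
Put $q_N=\sum_{j\le N}h^{j/2}Q_j(y,\ell/\sqrt h)$. Then $q_N=1$ on $\Gamma$. For $y$ in a compact set and $\ell$ small, there is $M$ such that
$$|q_N|+\sqrt h\,|\nabla q_N|+h^{-(N+1)/2}|Lq_N|\le C(1+\xi)^Me^{-\xi^2}.\tag{10}$$
On $\Gamma$,
$$-\partial_nq_N=\frac{2\beta}{\sqrt{\pi h}}\Big(1+\sum_{j=1}^Na_jh^{j/2}\Big),\qquad a_j(y)=\frac{\partial_\xi Q_j(y,0)}{Q_0'(0)}.\tag{11}$$

## 4. Proofs of Theorems 1 and 3 and Corollary 2

In this section and the next, $v=0$. Lemma 8 and (6) then show that $u=1+O(e^{-c/h})$ on compact subsets of $\Omega$.

### Proof of Theorem 3

Let $K\subset\Gamma$ be compact. After enlarging it, we may assume that it is a forward invariant neighbourhood of $z$. Choose a smooth $g\ge0$ on $\Gamma$ with zero set $K$, and set
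$$\psi=\int_0^\infty g\circ\varphi_t\,dt.$$
The integral runs over a locally bounded time interval. So $\psi$ is smooth, vanishes exactly on $K$, and satisfies $b\cdot\nabla\psi=-g$ on $\Gamma$.

Take a compact neighbourhood $K'$ of $K$ in $\Gamma$, and $\varepsilon>0$ with $\psi\ge2\varepsilon$ on $\partial K'$. For small $\delta$, the tube
$$T=\{y\in\operatorname{int}K',\ 0<\ell<\delta\}$$
lies in $\Omega$, and its top $\{y\in K',\ \ell=\delta\}$ is a compact subset of $\Omega$. We use two barriers.

First, by (9), for small $\delta$ we have in $T$
$$L\ell^2=2\ell\,b\cdot\nabla\ell+h|\nabla\ell|^2+h\ell\Delta\ell\ge ch.$$

Second, let $\Psi=\exp\big((\psi(y)-2\varepsilon)/\sqrt h\big)$. Then $\Psi\ge1$ on the lateral boundary of $T$, and
$$L\Psi=\big(h^{-1/2}(-g(y)+O(\delta))+O(1)\big)\Psi.$$
Where $\psi\ge\varepsilon$, the function $g$ is bounded below, so $L\Psi\le0$ if $\delta$ is small. Where $\psi\le\varepsilon$, both $\Psi$ and $L\Psi$ are $O(h^\infty)$.

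Now put $r=u-1+q_N$. It is bounded uniformly in $h$, vanishes on $\Gamma$, and is exponentially small on the top of $T$. By (10) and Lemma 7, $|Lr|\le Ch^{(N+1)/2}$. The maximum principle gives
$$|r|\le C\Psi+Ch^{(N-1)/2}(2\delta^2-\ell^2)\quad\text{in }T.$$
Thus $r=O(h^{(N-1)/2})$ on $T\cap\{\psi<\varepsilon\}$. By (E), $\partial_nr=O(h^{(N-3)/2})$ on $K$. Since $N$ is arbitrary, $\partial_nu$ has the expansion (11) to all orders, uniformly on $K$.

Finally, apply (7) to smooth $\zeta$ supported near a point of $\Gamma$. Green's formula gives
$$\frac{dk}{dS}=\frac h{2Z}\,e^{-2f/h}\sum_{\text{sides in }\Omega}\partial_nu.$$
Insert the expansions of $\partial_nu$ and $Z$. After renaming the coefficients, this is the claim. ∎

### Proof of Theorem 1

By (8), the part of $\Sigma$ outside a fixed neighbourhood of $z$ contributes $O(e^{-c/h})K_z(h)$. On the remaining part, integrate Theorem 3 by Laplace's method. By (5) and $\beta(z)=\sqrt\omega$, the leading term is
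$$m\,\frac{\sqrt\omega\sqrt{\det H_{x_0}}}{\pi}\sqrt{\frac{\omega}{|\det H_z|}}\;e^{-2f(z)/h}=m\,K_z(h).$$

The Laplace corrections come in integer powers of $h$. So for $m=1$, $c_1$ is the number $a_1(z)$ of (11), which we now compute. Use coordinates centred at $z$ in the basis $(e_i)$, and write $f_{ijk}$ for the third derivatives at $z$.

The stable manifold is a graph $x_d=\frac12\sum_{i,j<d}g_{ij}x_ix_j+\cdots$. Its invariance gives $g_{ii}=f_{dii}/(2\kappa_i+\omega)$. Hence
$$p_0:=\tfrac12\Delta\ell(z)=-\frac{\sqrt\omega}2\sum_{i<d}\frac{f_{dii}}{2\kappa_i+\omega}.$$
Along the normal line through $z$, the tangential part of $b$ is $O(s^2)$. On that line, therefore,
$$b\cdot\nabla\ell-\ell|\nabla\ell|^2=p_2\ell^2+O(\ell^3),\qquad p_2=-\frac{f_{ddd}}{2\sqrt\omega}.$$
Since $Q_0''=-2\xi Q_0'$, it follows that $L_1Q_0(z,\xi)=(p_0+p_2\xi^2)Q_0'$.

At $y=z$ we have $L_0=\omega\mathcal A$. The equation for $Q_1$ integrates to
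$$\partial_\xi Q_1(z,\xi)=\Big(a_1(z)-\frac2\omega\big(p_0\xi+\tfrac13p_2\xi^3\big)\Big)Q_0'(\xi).$$
The left side has integral zero over $(0,\infty)$. Hence $a_1(z)=\frac2{\omega\sqrt\pi}(p_0+p_2/3)$, which is the stated formula. It is odd in $n$, so the contributions of the two sides cancel when $m=2$. ∎

### Proof of Corollary 2

The sets $\Omega$, $\partial\Omega$ and $\mathbb R^d\setminus\overline\Omega$ are invariant under the flow. So each unstable branch of a saddle $z\in\partial\Omega$ lies in $\Omega$ or in $\mathbb R^d\setminus\overline\Omega$.

Fix a point on a branch. By the Hartman–Grobman theorem, all orbits starting close enough to $z$ on the side of that branch pass as close as we like to this point. So a small half-neighbourhood of $z$ lies in the same open invariant set as its branch. Also $W(z)\cap\Omega=\emptyset$ and $z\in\overline\Omega$. Hence $z$ is a gate with the stated multiplicity. By invariance, $W(z)\subset\partial\Omega$.

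The compact invariant set $\partial\Omega$ is covered by the stable manifolds of its critical points. Those of index at least two have codimension at least two. They are polar for Brownian motion, and hence for $X$ by Girsanov's theorem. ∎

## 5. Proof of Theorem 4

By Lemma 7, $f_*>0$, so we may assume $B'\subset\{f<f_*\}$. Put $w(x)=\mathbb P_x(X_\tau\in\Sigma)$, so that $Lw=0$. By Theorem 1,
$$p:=\nu(w)=k(\Sigma)/\lambda=e^{-(2(f(z)-f_*)+o(1))/h}.$$
Split $w=w_1+w_2$, where
$$w_1(x)=\mathbb P_x(X_\tau\in\Sigma,\ \sigma=\tau),\qquad w_2(x)=\mathbb E_x[w(X_\sigma);\ \sigma<\tau].$$
The function $w_1$ is non-negative and continuous, vanishes on $B$, and is $L$-harmonic in $D$. It is therefore a subsolution in $\Omega$.

Let $G_D$ be the Green operator of $-L$ in $D$. It is symmetric in $L^2(\mu)$. If $\zeta\ge0$ is smooth and equals $1$ on $\Sigma$, Dynkin's formula gives
$$w_1\le\zeta+G_DL\zeta\quad\text{in }D.\tag{12}$$

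### Part (a)

Take $\zeta$ independent of $h$ and supported in $\{f>f(z)-\varepsilon\}$. Integrate (12), using the symmetry of $G_D$ and the bound $G_D1\le e^{\varepsilon/h}$ from Lemma 7. This gives
$$\int w_1\,d\mu\le Ce^{-(2f(z)-3\varepsilon)/h}.$$
Hence $\nu(w_1)\le e^{-c/h}p$. By (E), we also get $w_1(x)\le e^{-(2(f(z)-f(x))-4\varepsilon)/h}$ locally uniformly. Therefore
$$w_1\le e^{-c/h}p\quad\text{on compact subsets of }\Omega\cap\{f<f_*\}.\tag{13}$$

Let $M=\max_Bw$. Then $w_2\le M$, so $w\le M+p$ on $B'$. By Lemma 6,
$$w=M+O(e^{-c/h}(M+p))\quad\text{on }B.$$
Since $\nu(D)\le e^{-c/h}$, integrating $w=w_1+w_2$ against $\nu$ gives $p=M+O(e^{-c/h}(M+p))$. Thus $w=p(1+O(e^{-c/h}))$ on $B$. With (6), this yields
$$w=w_1+p\,(1+O(e^{-c/h}))\quad\text{on compact subsets of }\Omega.\tag{14}$$
Part (a) follows from (13) and (14). When $f(z)=f_*$, use (6) in place of (13).

### Part (b)

By (14), it is enough to prove, for every $\varepsilon>0$, that $w_1\le e^{-(V-C\varepsilon)/h}$ locally uniformly and that $w\ge e^{-(V+C\varepsilon)/h}$ pointwise. Here $C$ does not depend on $\varepsilon$.

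**Upper bound.** Since $\Omega$ is Lipschitz, $d_a(\cdot,z)$ is Lipschitz on $\overline\Omega$, and its gradient has norm at most $|\nabla f|$ almost everywhere. Orbits starting in $\Sigma$ stay in $\overline\Omega$ and converge to $z$. So $V=0$ on $\overline\Sigma$, and we may choose $\zeta$ in (12) with $\operatorname{supp}\zeta\cap\overline\Omega\subset\{V<\varepsilon\}$.

Let $\Phi=\Theta(d_a(\cdot,z))$, where $\Theta(0)=0$ and $\Theta'=1-\varepsilon$, except that $\Theta'=0$ within $\varepsilon$ of the finitely many values of $d_a(\cdot,z)$ at critical points. Then
$$d_a(\cdot,z)-C\varepsilon\le\Phi\le d_a(\cdot,z),\qquad|\nabla\Phi|\le(1-\varepsilon)|\nabla f|,$$
and $\Phi$ is constant in a small ball around each critical point.

For a smooth vector field $F$ and $g\in H^1_0(D)$, expand $\int|\nabla g-gF/h|^2d\mu\ge0$ and integrate by parts. This gives
$$\frac h2\int|\nabla g|^2d\mu\ge\int\Big(\frac{F\cdot\nabla f-\frac12|F|^2}h-\frac12\operatorname{div}F\Big)g^2\,d\mu.$$
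Take $F=S\nabla f$, where $S(x)$ is smooth and symmetric, $0<S\le I$, and $S=I$ outside those small balls. Each critical point in $\overline D$ has a negative Hessian eigenvalue. So we can choose $S$ there with $\operatorname{div}F=\operatorname{tr}(SH)<0$.

Everywhere in $D$ we have $F\cdot\nabla f-\frac12|F|^2-\frac12|\nabla\Phi|^2\ge c|\nabla f|^2$. For small $h$, it follows that
$$\frac h2\int|\nabla g|^2d\mu-\frac1{2h}\int|\nabla\Phi|^2g^2\,d\mu\ge c\int g^2\,d\mu.\tag{15}$$

Now take $g=e^{\Phi/h}G_DL\zeta$. Testing the equation $-L(G_DL\zeta)=L\zeta$ against $e^{\Phi/h}g$ shows that the left side of (15) equals $\int g\,e^{\Phi/h}L\zeta\,d\mu$. Hence
$$\|g\|_{L^2(\mu)}\le C\|e^{\Phi/h}L\zeta\|_{L^2(\mu)}.$$
On the support of $\zeta$ we have $\Phi-f\le\varepsilon-f(z)$. So (12) gives $\|e^{\Phi/h}w_1\|_{L^2(\mu)}\le C_\varepsilon e^{(\varepsilon-f(z))/h}$. By (E),
$$w_1(x)\le C_\varepsilon h^{-d/2}e^{(f(x)-\Phi(x)-f(z)+\varepsilon)/h}\le e^{-(V(x)-C\varepsilon)/h}.$$

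**Lower bound.** In a Lipschitz domain, paths in $\overline\Omega$ can be pushed into $\Omega$ along a smooth inward vector field. So there is a path in $\Omega$ from $x$ to $z+\varepsilon n$ of Agmon length at most $d_a(x,z)+C\varepsilon$. Run it at speed $\max(|\nabla f|,\eta)$. For small $\eta>0$, its action is at most
$$\int\max(|\nabla f|,\eta)\,|d\gamma|+f(z+\varepsilon n)-f(x)\le V(x)+C\varepsilon.$$
Continue at unit speed to $z-\varepsilon n$, at cost $O(\varepsilon)$. Every trajectory in a thin tube around this path exits through $\Sigma$. The bound follows from (FW). ∎

## 6. Proof of Theorem 5

When $v\ne0$, the face need not be invariant under $b^*$, so $1-q_N$ need not approximate $u$. Instead we use $q_N$ as a test function in (7).

Put $z=0$, $H=H_z$ and $\rho=\sqrt h\,(\log h)^2$. Let $O\subset\Omega$ be one half-neighbourhood of $z$, with inward normal $n$, and let $e$ be as in (4). Set $\iota=1$ if the branch of $b^*$ that starts into $O$ stays in $\Omega$ and converges to $x_0$. Set $\iota=0$ if it leaves $\overline\Omega$.

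**Lemma 11.** *There is a fixed conic neighbourhood $\mathcal C$ of the direction $e$ such that $u=\iota+O(h^\infty)$ on $\mathcal C\cap\{\rho\le|x|\le2\rho\}$.*

*Proof.* Write $x=te+x''$, with $x''$ in the stable subspace of $A_*$. Choose an inner product on that subspace with $\langle A_*x'',x''\rangle_*\le0$. Scale it so that, for small $\delta_0$, the truncated cone
$$\mathcal C_1=\{|x''|_*\le t,\ 0<t\le\delta_0\}$$
lies in $O$. Along orbits of $b^*$ in $\mathcal C_1$, both $t$ and $t-|x''|_*$ increase at rate at least $\omega t/2$. So these orbits stay in $\mathcal C_1$ until $t=\delta_0$.

Let $K_\delta=\mathcal C_1\cap\{t=\delta\}$. As $\delta\to0$, the points where orbits from $K_\delta$ reach $t=\delta_0$ converge to the unstable branch. Indeed, any limit point has its whole backward orbit in $\overline{\mathcal C_1}$.

The property "stays in $\Omega$ and converges to $x_0$" is open in the starting point. So is the property "leaves $\overline\Omega$". An orbit with the second property leaves $\overline\Omega$ before meeting $B$, because $\max_Bf<\min_{\partial\Omega}f$. For a small fixed $\delta$, (FW) therefore gives
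$$\mathbb P^*_x(\sigma<\tau)=\iota+O(e^{-c/h})\quad\text{on }K_\delta.$$

Now let $g=t-(|x''|_*^2+h)^{1/2}$. On $U=\{g>C_0\sqrt h,\ t<\delta\}$ we have
$$b^*\cdot\nabla g\ge\omega g/2,\qquad|\nabla g|\le C,\qquad|\Delta g|\le Ch^{-1/2}.$$
For large $C_0$ it follows that $L^*e^{-g/\sqrt h}\le0$ on $U$. So the process started at $x\in U$ leaves $U$ elsewhere than through $K_\delta$ with probability at most $e^{C_0-g(x)/\sqrt h}$.

Take $\mathcal C=\{|x''|_*\le t/2\}$. For $x\in\mathcal C$ with $\rho\le|x|\le2\rho$ we have $g(x)\ge c\rho$, so this probability is $O(h^\infty)$. The strong Markov property and Lemma 8 finish the proof. ∎

Let $\chi=\chi_0(x/\rho)$, where $0\le\chi_0\le1$ is smooth, equals $1$ for $|x|\le1$ and vanishes for $|x|\ge2$. Put $\zeta=\chi q_N$ on each side that lies in $\Omega$. Then $\zeta=\chi$ on $\partial\Omega$.

On $\Sigma\cap\{|x|\ge\rho\}$ we have $f\ge f(z)+c\rho^2$. So (7) and (8) give
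$$k(\Sigma)=\frac1Z\sum_O\int_Ou\,(L+\lambda)\zeta\,d\mu+O(h^\infty)e^{-2f(z)/h}.\tag{16}$$

Call a quantity *negligible* if it is $O(h^{N/2}e^{-2f(z)/h})$. Fix a side $O$ and write $x=(n\cdot x)e+x'$, so that $x'\in n^\perp$. By (4),
$$2(f-f(z))+\ell^2=x'\cdot Hx'+O(|x|^3).$$
Since $H$ is positive definite on $n^\perp$, on the support of $\chi$ we get
$$(1+\xi)^Me^{-\xi^2}e^{-2f/h}\le C|\log h|^{2M}e^{-2f(z)/h}e^{-c|x'|^2/h}.$$

By (10), the terms $\chi Lq_N$ and $\lambda\zeta$ are therefore negligible in $L^1(O,\mu)$. The remaining term in $(L+\lambda)\zeta$ is
$$q_NL\chi+h\nabla\chi\cdot\nabla q_N.$$
It is supported in $\{\rho\le|x|\le2\rho\}$ and bounded by $C(1+\xi)^Me^{-\xi^2}$. Outside $\mathcal C$ it is negligible in $L^1(O,\mu)$, because there $|x'|\ge c\rho$. Inside $\mathcal C$, Lemma 11 applies. Thus, up to a negligible error,
$$\int_Ou\,(L+\lambda)\zeta\,d\mu=\iota\int_OL\zeta\,d\mu.$$

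We have $e^{-2f/h}L\zeta=\operatorname{div}\big(e^{-2f/h}(\frac h2\nabla\zeta+\zeta v)\big)$. Up to a negligible term containing $\partial_n\chi$, the divergence theorem gives
$$\int_OL\zeta\,d\mu=\int_\Gamma\chi\Big(-\frac h2\partial_nq_N-v\cdot n\Big)e^{-2f/h}\,dS.$$
Apply Laplace's method, using (5) and (11). The first term has a complete expansion with leading term
$$\frac\omega\pi\,(\pi h)^{d/2}|\det H_z|^{-1/2}e^{-2f(z)/h}.$$
Since $v(z)=0$, the second term has a complete expansion starting at order $h^{(d+1)/2}e^{-2f(z)/h}$ or smaller.

Sum over the sides in (16) and divide by $Z$. The numbers $\iota$ add up to $m'$, and $N$ is arbitrary. This proves Theorem 5. ∎

**Remark.** If $f(z)=\min_{\partial\Omega}f$, then $m'=m$, because $f<f(z)$ along the branches. So the obstruction does not affect the leading term of the total rate studied in [4].

It does occur at higher saddles. Take a gate with $m=1$ at which the unstable directions of $b$ and $b^*$ differ, as they do for $d=2$ and $v=\nabla^\perp f$. Choose a small closed ball around a point of the reversed branch close to $z$, and delete from $\Omega$ all points whose forward $b$-orbit meets this ball. The backward orbit of the ball stays away from $z$. So the new domain satisfies (H), the point $z$ is still a gate, and $m'=0$.
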